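\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\NC}{\mathbf{NC}_1}
\newcommand{\op}{\mathrm{op}}

\title{Group factors not presentable by products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a non-amenable exact group with an unbounded quasi-cocycle into a mixing representation that is weakly contained in the regular one. We show that two commuting diffuse subalgebras of a corner of $L(\Gamma)$ never generate a co-amenable subalgebra. This proves the primeness conjecture of Chifan, Kida and Pant for all exact groups, and it settles their co-amenability problem. The proof uses no deformation, and it applies equally to quasi-cocycles into $\ell^p(\Gamma)$, to crossed products, and to subnormal subalgebras.
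\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In the terminology of Kotschick and L\"oh~\cite{KL}, a group is presentable by a product if it has two commuting infinite subgroups that together generate a subgroup of finite index. One of the obstructions collected in~\cite{KL} comes from quasi-cocycles with values in the regular representation. The present paper carries this obstruction over to von Neumann algebras, where commuting subalgebras need not be related to subgroups in any way. We begin with the corresponding definition.

\begin{defn}
A tracial von Neumann algebra $M$ is \emph{presentable by a product} if there are a non-zero projection $e\in M$ and commuting diffuse subalgebras $P,Q\subset eMe$ such that $P\vee Q$ has finite Pimsner--Popa index in $eMe$.
\end{defn}

Algebras not presentable by products are also called s-prime. A II$_1$ factor with this property is prime, that is, it is not a tensor product of two II$_1$ factors.

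Chifan, Kida and Pant~\cite{CKP} denote by $\NC$ the class of non-amenable groups with an unbounded quasi-cocycle into a mixing orthogonal representation that is weakly contained in the regular representation. They also consider a class $\mathbf{Quot}(\mathcal C_{rss})$ of exact groups, built by finitely many extensions from groups such as hyperbolic groups and free products, and they prove:

\begin{thm}[{\cite[Theorem~1]{CKP}}]\label{t:CKP}
If $\Gamma$ has a finite normal subgroup with quotient in $\NC\cap\mathbf{Quot}(\mathcal C_{rss})$, then $L(\Gamma)$ is not presentable by a product.
\end{thm}

They pose two problems in the introduction to~\cite{CKP}. Since groups in $\NC$ are not presentable by products, they conjecture that membership in $\NC$ alone suffices for the conclusion. They also expect that, for the groups in Theorem~\ref{t:CKP}, the algebra $P\vee Q$ is never even co-amenable. Our main result is the following.

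\begin{thm}\label{t:main}
Let $\Gamma$ be a countable, non-amenable, exact group with an unbounded quasi-cocycle into one of the following modules:
\begin{itemize}
\item[\normalfont{(MIX)}] a mixing orthogonal representation weakly contained in the regular representation,
\item[\normalfont{(LP)}] the space $\ell^p(\Gamma)$, for some $1<p<\infty$.
\end{itemize}
Let $e\in L(\Gamma)$ be a non-zero projection and let $P,Q\subset eL(\Gamma)e$ be commuting diffuse subalgebras. Then $P\vee Q$ is neither co-amenable nor of finite index in $eL(\Gamma)e$. In particular, if $\Gamma$ is ICC, then $L(\Gamma)$ is prime.
\end{thm}

The groups in Theorem~\ref{t:CKP} are exact and satisfy (MIX), so the second problem is solved completely. The conjecture is proved for all exact groups. We do not prove it for non-exact groups; exactness enters only through Proposition~\ref{p:exact}.

Primeness was known for exact groups with a \emph{proper} quasi-cocycle as in (MIX), by work of Ozawa~\cite{Oz} and Chifan--Sinclair~\cite{CS}. It was also known for honest cocycles into $\ell^2(\Gamma)$, by work of Peterson~\cite{Pe}. Chifan, Sinclair and Udrea~\cite{CSU} used unbounded quasi-cocycles to rule out property Gamma. More recently, relatively hyperbolic groups have been treated in~\cite{AACK,CTY}, using their peripheral subgroups. For a general quasi-cocycle there is no deformation of $L(\Gamma)$, and the sets on which it is bounded are not subgroups. So there is no obvious subalgebra into which $P$ or $Q$ could be intertwined.

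Our substitute resembles the argument with acentral subgroups in~\cite[Section~3]{KL}. There, as soon as one factor meets an acentral subgroup, commutation forces the whole product into that subgroup, which is impossible for reasons of index. Here the subgroup is replaced by an operator-valued measure on the coefficient space of the quasi-cocycle.

Section~\ref{s:prelim} fixes the notation. In Section~\ref{s:elliptic} we use such measures to define elliptic subalgebras, and we prove that ellipticity spreads to normalisers. This is the main new step. In Section~\ref{s:means} we show that elliptic subalgebras cannot be co-amenable.

In Section~\ref{s:boundary} we construct the measures from the Stone--\v Cech boundary. The use of averaging and exactness there follows Ozawa~\cite{Oz}, and the use of normalised quasi-cocycles follows~\cite{CS}. Right-invariant functions at infinity, and the passage from group elements to the whole algebra, come from the theory of proper proximality~\cite{BIP,DKP}.

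These criteria are combined in Section~\ref{s:commuting} and applied to the two kinds of coefficients in Section~\ref{s:examples}. Section~\ref{s:final} treats subnormal subalgebras and discusses the hypotheses, and the Appendix compares the known results in a table.

\section{Preliminaries}\label{s:prelim}

The group $\Gamma$ is always countable and non-amenable, and tracial von Neumann algebras have separable predual. We refer to~\cite{BO} for standard facts. For $f\in\ell^\infty(\Gamma)$ we write $(g\cdot f)(h)=f(g^{-1}h)$.

\subsection{Quasi-cocycles}

A \emph{module} is a separable reflexive real Banach space $V$ with an action of $\Gamma$ by linear isometries. A map $q\colon\Gamma\to V$ is a \emph{quasi-cocycle} if
\[
\delta=\sup_{g,h}\|q(gh)-q(g)-gq(h)\|<\infty .
\]

\begin{defn}\label{d:tame}
A module $V$ is \emph{tame} if the following two conditions hold.
\begin{itemize}
\item[(T1)] For all $v\in V^*$ and $k>0$ we have
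$\sup_{\|y\|\le k}\#\{g\in\Gamma \mid v(gy)\ge1\}<\infty$.
\item[(T2)] There is a map $y\mapsto m_y$ from the unit sphere of $V$ to the states on $\ell^\infty(\Gamma)$, Lipschitz for the norm of $\ell^\infty(\Gamma)^*$, with $m_{gy}(f)=m_y(g^{-1}\cdot f)$.
\end{itemize}
\end{defn}

We check in Section~\ref{s:examples} that the modules in Theorem~\ref{t:main} are tame. Until then we fix a tame module $V$ and an unbounded quasi-cocycle $q\colon\Gamma\to V$.

By (T1), $gy\to0$ weakly as $g\to\infty$, for every $y\in V$. For $f\in\ell^\infty(\Gamma)$ put $f^\sharp(y)=m_{y/\|y\|}(f)$ and $f^\sharp(0)=0$. By (T2) there is a constant $\kappa$ such that
\begin{equation}\label{eq:sharp}
|f^\sharp(y)-f^\sharp(y')|\le\kappa\,\|f\|_\infty\frac{\|y-y'\|}{\|y\|}
\qquad\text{for } y\ne0 .
\end{equation}
We write $\alpha_g$ for the isometry $y\mapsto q(g)+gy$ of $V$. For $D\subset V$ we put $D^r=\{y\mid\dist(y,D)\le r\}$.

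\subsection{Averaging}

Fix an amenable tracial von Neumann algebra $(N,\tau)$ with a trace-preserving action of $\Gamma$. Let $M=N\rtimes\Gamma$, with canonical unitaries $u_g$. Theorem~\ref{t:main} concerns the case $N=\C$.

For a non-zero projection $e\in M$ put $H=L^2(M)e$. Let $\lambda$ denote the left action of $M$ on $H$ and $\rho$ the right action of $eMe$, so that $\lambda(M)'=\rho(eMe)$. Subalgebras of $eMe$ have unit $e$. Operators on $H$ are extended by zero to $L^2(M)$.

The commutant of the left action of $N$ on $L^2(M)$ carries the semifinite trace
\[
\Tr(T)=\sum_{g\in\Gamma}\langle Tu_g,u_g\rangle .
\]
By Popa's intertwining theorem~\cite{Po}, \cite[Appendix~F]{BO}, a subalgebra $B\subset eMe$ satisfies $B\not\prec N$ if and only if $\lambda(N)'\cap\rho(B)'\subset\B(H)$ contains no non-zero positive operator of finite trace. For $N=\C$ this says that $B$ is diffuse. If $B\not\prec N$, then $Bz\not\prec N$ for every non-zero projection $z\in B'\cap eMe$. Moreover $B$ then has an Abelian subalgebra $B_0\not\prec N$; see~\cite[Corollary~F.14]{BO}.

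For $f\in\ell^\infty(\Gamma)$ let $\hat f$ be the operator on $L^2(M)$ that multiplies $Nu_g$ by $f(g)$, and let $F(f)$ be its compression to $H$. The map $F$ is unital and positive, it takes values in $\lambda(N)'$, and $\lambda(u_g)F(f)\lambda(u_g)^*=F(g\cdot f)$.

Let $B\subset eMe$ be amenable. By Connes's theorem~\cite{Co}, it is generated by an increasing sequence of finite-dimensional subalgebras $B_n$. Fix such a sequence and a free ultrafilter, and let $\nu_n$ be the Haar measure on the unitary group of $B_n$. The weak limit
\[
\Phi_B(T)=\lim_n\int\rho(b)^*T\rho(b)\,d\nu_n(b)
\]
along the ultrafilter is a conditional expectation of $\B(H)$ onto $\rho(B)'$. Its range contains $\lambda(M)$, so it is $\lambda(M)$-bimodular.

\begin{lem}\label{l:kill}
If $B\not\prec N$ is amenable and $T\in\lambda(N)'$ is positive with $\Tr(T)<\infty$, then $\Phi_B(T)=0$.
\end{lem}
\begin{proof}
The operator $\Phi_B(T)$ is positive and lies in $\lambda(N)'\cap\rho(B)'$. Since $\Tr$ is unitarily invariant and weakly lower semicontinuous, its trace is at most $\Tr(T)$.
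\end{proof}

\subsection{Large subalgebras}

A subalgebra $S\subset eMe$ is \emph{co-amenable} if the basic construction $\langle eMe,S\rangle$ has an $eMe$-central state extending the normalised trace of $eMe$. We work with a weaker condition.

\begin{defn}
A subalgebra $S\subset eMe$ is \emph{large} if $\rho(S)'\subset\B(H)$ has a state that is invariant under conjugation by all $\lambda(u_g)$.
\end{defn}

\begin{lem}\label{l:large}
Let $S\subset eMe$ be a subalgebra.
\begin{enumerate}
\item If $S$ is co-amenable or has finite index, then $S$ is large.
\item If $S$ is large and $z$ is a central projection of $S$, then $Sz$ or $S(e-z)$ is large in the corresponding corner.
\item If $S$ is amenable, then $S$ is not large.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In both cases $\langle eMe,S\rangle=\lambda(e)\rho(S)'\lambda(e)$ has an $eMe$-central state $\psi$ that is normal on $eMe$. Indeed, finite index implies $eMe\prec S$ by~\cite[Section~2.2]{CKP}. So the basic construction contains a non-zero positive operator of finite trace commuting with $eMe$, and this operator defines such a state.

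Let $z$ be the central projection of $M$ on which the centre-valued trace of $e$ is at least $1/n$. For large $n$ we have $\psi(ze)>0$. Write $z=\sum_iv_iv_i^*$ with finitely many partial isometries $v_i\in M$ such that $v_i^*v_i\le e$ and $v_1=ze$. Suppressing $\lambda$, put $\varphi(T)=\sum_i\psi(v_i^*Tv_i)$. For $x\in M$ we have
\[
\varphi(Tx)=\sum_{i,j}\psi(v_i^*Tv_j\cdot v_j^*xv_i)
=\sum_{i,j}\psi(v_j^*xv_i\cdot v_i^*Tv_j)=\varphi(xT).
\]
Since $\varphi(1)>0$, we can normalise $\varphi$ to an invariant state.

(2) The projections $\rho(z)$ and $\rho(e-z)$ are central in $\rho(S)'$ and commute with $\lambda(M)$. An invariant state is non-zero on at least one of them.

(3) If $\varphi$ were an invariant state, then $\varphi\circ\Phi_S\circ F$ would be an invariant mean on $\Gamma$.
\end{proof}

\section{Elliptic subalgebras and their normalisers}\label{s:elliptic}

In this section we describe what it means for a subalgebra to have a coarse fixed point in $V$, and we show that this property passes to normalisers.

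\begin{defn}\label{d:obs}
An \emph{observable} is a weakly countably additive measure $E$ on the Borel sets of $V$, with values in the positive operators of $\lambda(N)'\subset\B(H)$ and with $E(V)=1$, for which there is an $r\ge0$ such that
\begin{equation}\label{eq:obs}
\lambda(u_g)^*E(D)\lambda(u_g)\le E\bigl(\alpha_g^{-1}(D^r)\bigr)
\end{equation}
for all $g\in\Gamma$ and all Borel sets $D$.

A subalgebra $S\subset eMe$ has \emph{propagation at most $R$} for $E$ if for every Borel set $D$ there is a $T\in\lambda(N)'\cap\rho(S)'$ with
\[
E(D)\le T\le E(D^R).
\]
We call $S$ \emph{elliptic} if it has finite propagation for some observable.
\end{defn}

If $\rho(S)$ commutes with $E$, then the propagation is zero. Subalgebras of elliptic algebras are elliptic. We need a second notion, which refers directly to Fourier coefficients.

\begin{defn}
An amenable subalgebra $B\subset eMe$ is \emph{bounded} if the operators $\Phi_B\bigl(F(1_{\{\|q\|\le k\}})\bigr)$ increase strongly to $1$ as $k\to\infty$.
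\end{defn}

The next lemma says that a bounded subalgebra coarsely determines every observable for which it has finite propagation.

\begin{lem}\label{l:key}
Let $B\not\prec N$ be amenable and bounded. Suppose that $B$ has propagation at most $R$ for an observable $E$ with constant $r$, and put $L=R+r+1$. Then for every $v\in V^*$ of norm one and every $s\in\R$ we have
\[
\Phi_B\bigl(F(1_{\{v\circ q\le s\}})\bigr)\,E(\{v\ge s+L\})=0 .
\]
\end{lem}
\begin{proof}
For $k>0$ put
\begin{align*}
U&=\{g\in\Gamma\mid v(q(g))\le s,\ \|q(g)\|\le k\},\\
D&=\{y\in V\mid v(y)\ge s+L,\ \|y\|\le k\}.
\end{align*}
Choose $T\in\lambda(N)'\cap\rho(B)'$ with $E(D)\le T\le E(D^R)$.

The first step is to show that $T^{1/2}F(1_U)T^{1/2}$ has finite trace. Let $\mu=\langle E(\,\cdot\,)e,e\rangle$, a finite measure on $V$. The trace property and~\eqref{eq:obs} give
\begin{align*}
\Tr\bigl(T^{1/2}F(1_U)T^{1/2}\bigr)
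&=\sum_{g\in U}\langle Tu_ge,u_ge\rangle\\
&\le\int_V\#\{g\in U\mid\alpha_g(y)\in D^{R+r}\}\,d\mu(y).
\end{align*}
If $g\in U$ and $\alpha_g(y)\in D^{R+r}$, then $\|y\|=\|gy\|\le2k+R+r$ and
\[
v(gy)=v(\alpha_g(y))-v(q(g))\ge L-R-r=1 .
\]
So the integrand is bounded, by (T1), and the trace is finite.

The second step is to average. As $T$ commutes with $\rho(B)$, Lemma~\ref{l:kill} gives $T^{1/2}\Phi_B(F(1_U))T^{1/2}=0$. Hence $\Phi_B(F(1_U))T=0$. Since $0\le E(D)\le T$, we obtain
\[
\Phi_B(F(1_U))E(D)=0 .
\]

Finally let $k\to\infty$. By countable additivity, $E(D)$ increases to $E(\{v\ge s+L\})$. We also have
\[
0\le1_{\{v\circ q\le s\}}-1_U\le1_{\{\|q\|>k\}} .
\]
As $B$ is bounded, $\Phi_B(F(1_U))$ therefore increases to $\Phi_B(F(1_{\{v\circ q\le s\}}))$.
\end{proof}

The lemma gives exact vanishing, although $q$ is only approximately a cocycle. This is what allows us to pass from a group of unitaries to its weakly closed linear span. We write $\Nor(S)$ for the group of unitaries of $eMe$ normalising $S$.

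\begin{prop}\label{p:normaliser}
Let $S\subset eMe$ be elliptic, and suppose that $S$ contains a bounded amenable subalgebra $B\not\prec N$. Then $\Nor(S)''$ is elliptic.
\end{prop}
\begin{proof}
Let $S$ have propagation at most $R$ for $E$, and let $L$ be as in Lemma~\ref{l:key}. For $u\in\Nor(S)$, the measure $E^u=\rho(u)E(\,\cdot\,)\rho(u)^*$ is an observable with the same constant $r$. The algebra $S$, and hence $B$, has propagation at most $R$ for $E^u$.

Fix $v$ of norm one and $s\in\R$, and put $X=\Phi_B(F(1_{\{v\circ q\le s\}}))$. Applying Lemma~\ref{l:key} to $E$ and $(v,s)$, and to $E^u$ and $(-v,-s)$, we get
\[
E(\{v\ge s+L\})\,X=0,\qquad(1-X)\,E^u(\{v\le s-L\})=0 .
\]
For the second identity we used $0\le 1-X\le\Phi_B(F(1_{\{v\circ q\ge s\}}))$. Inserting $1=X+(1-X)$ between the two measures yields
\begin{equation}\label{eq:half}
E(\{v\ge s+L\})\,\rho(x)\,E(\{v\le s-L\})=0
\end{equation}
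for $x=u$. The span of $\Nor(S)$ is weakly dense in $S_1=\Nor(S)''$, so~\eqref{eq:half} holds for all $x\in S_1$.

Next let $D\subset V$ be Borel, and put $R_1=2L+2$ and $D'=V\setminus D^{R_1}$. Partition $D$ and $D'$ into countably many Borel sets of diameter at most one. Consider two pieces $D_1\subset D$ and $D_2\subset D'$, and points $y_i\in D_i$. Choose $v$ of norm one with $v(y_1-y_2)=\|y_1-y_2\|$, and put $s=v(y_1+y_2)/2$. Then $D_1\subset\{v\ge s+L\}$ and $D_2\subset\{v\le s-L\}$. So~\eqref{eq:half} implies $E(D_1)\rho(S_1)E(D_2)=0$. Summing over all pieces and taking adjoints gives
\[
E(D')\rho(S_1)E(D)=0 .
\]

Let $T$ be the projection onto the closed span of $\rho(S_1)E(D)H$. It commutes with $\rho(S_1)$ and with $\lambda(N)$, and $E(D)\le T$. Moreover $E(D')T=0$. Thus the positive contraction $E(D^{R_1})$ is the identity on the range of $T$, whence $T\le E(D^{R_1})$. So $S_1$ has propagation at most $R_1$.
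\end{proof}

\section{Invariant means}\label{s:means}

A subgroup on which $q$ is bounded has infinite index. In this section we prove a stronger statement for elliptic subalgebras.

\begin{prop}\label{p:notlarge}
Elliptic subalgebras are not large.
\end{prop}
\begin{proof}
Let $S$ have propagation at most $R$ for an observable $E$ with constant $r$. For a bounded Lipschitz function $f\colon V\to\R$ write $E(f)=\int f\,dE$. We first claim that
\begin{gather}
\dist\bigl(E(f),\rho(S)'\bigr)\le R\Lip(f),\label{eq:lip1}\\
\|\lambda(u_g)^*E(f)\lambda(u_g)-E(f\circ\alpha_g)\|\le r\Lip(f).\label{eq:lip2}
\end{gather}
We may assume $f\ge0$. For $\varepsilon>0$ and $j\ge1$ put $D_j=\{f>j\varepsilon\}$; only finitely many of these sets are non-empty. For $t\ge0$ we have
\[
f-\varepsilon\le\varepsilon\sum_j1_{D_j},\qquad
\varepsilon\sum_j1_{D_j^t}\le f+t\Lip(f).
\]
Choose $T_j\in\rho(S)'$ between $E(D_j)$ and $E(D_j^R)$. Then $\varepsilon\sum_jT_j$ lies between $E(f)-\varepsilon$ and $E(f)+R\Lip(f)$, which proves~\eqref{eq:lip1}. Similarly, \eqref{eq:obs} gives
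\[
\lambda(u_g)^*E(f)\lambda(u_g)-\varepsilon\le E(f\circ\alpha_g)+r\Lip(f).
\]
Applying this also to $\|f\|_\infty-f$ proves~\eqref{eq:lip2}.

Suppose now that $S$ is large. Extend an invariant state on $\rho(S)'$ to a state $\varphi$ on $\B(H)$, and put $m(f)=\varphi(E(f))$. This is a positive unital functional on the bounded Lipschitz functions. With $C=2R+r$, the claim gives
\begin{equation}\label{eq:mean}
|m(f\circ\alpha_g)-m(f)|\le C\Lip(f)\qquad\text{for all }g\in\Gamma .
\end{equation}
The functions $b_t(y)=\max(0,1-\|y\|/t)$ increase with $t$. Let $c=\lim_{t\to\infty}m(b_t)$. There are two cases.

(1) \emph{The limit $c$ is positive.} For sufficiently large $t$, inequality~\eqref{eq:mean} gives $m(b_t\circ\alpha_g)\ge c/2$ for all $g$. The function $b_t\circ\alpha_g$ is supported in the ball of radius $t$ around $\alpha_g^{-1}(0)$, and this point has norm $\|q(g)\|$. Since $q$ is unbounded, infinitely many of these functions have pairwise disjoint supports. This contradicts $m(1)=1$.

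(2) \emph{The limit $c$ is zero.} Then $m$ annihilates every bounded Lipschitz function that tends to zero as $\|y\|\to\infty$. For real $f\in\ell^\infty(\Gamma)$ put $f_t=(1-b_t)f^\sharp$. By~\eqref{eq:sharp} we have $\Lip(f_t)\le(\kappa+1)\|f\|_\infty/t$. The number $\bar m(f)=m(f_t)$ does not depend on $t$, and $\bar m$ is a mean on $\Gamma$. By~\eqref{eq:sharp} and (T2), the function $f_t\circ\alpha_g-(g^{-1}\cdot f)_t$ tends to zero at infinity. Hence~\eqref{eq:mean} gives
\[
|\bar m(g^{-1}\cdot f)-\bar m(f)|\le C(\kappa+1)\|f\|_\infty/t
\]
for every $t$. So $\bar m$ is invariant, contradicting the non-amenability of $\Gamma$.
\end{proof}

\section{The Stone--\v Cech boundary}\label{s:boundary}

In this section we produce bounded subalgebras and observables. Let $B\subset eMe$ be amenable. The map $\Phi_B\circ F$ on $\ell^\infty(\Gamma)=C(\beta\Gamma)$ is given by integration against a regular positive operator-valued measure $E_B$ on $\beta\Gamma$. Its values commute with $\lambda(N)$ and with $\rho(B)$, and
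\begin{equation}\label{eq:equiv}
\lambda(u_g)E_B(\Omega)\lambda(u_g)^*=E_B(g\Omega).
\end{equation}
Let $\Omega_\infty\subset\beta\Gamma$ be the closed set of ultrafilters along which $\|q\|\to\infty$. It is invariant under left and right translations. Its complement is the union of the clopen sets defined by $\|q\|\le k$. So $B$ is bounded if and only if $E_B(\Omega_\infty)=0$.

\subsection{Right-invariant sets}

The following lemma lets us recover the relative commutant of $B$ from the group.

\begin{lem}\label{l:right}
If $\Omega\subset\beta\Gamma$ is Borel and $\Omega s=\Omega$ for all $s\in\Gamma$, then $E_B(\Omega)$ commutes with $\rho(B'\cap eMe)$.
\end{lem}
\begin{proof}
Fix $x,x'\in Me$. For $a,a'\in M$ define a regular complex measure on $\beta\Gamma$ by
\[
\mu_{a,a'}(f)=\lim_n\int\langle\hat f(xba),x'ba'\rangle\,d\nu_n(b).
\]
Its total variation is at most $\|x\|\,\|x'\|\,\|a\|_2\|a'\|_2$. Thus $\beta(a,a')=\mu_{a,a'}(\Omega)$ extends to a bounded sesquilinear form on $L^2(M)$.

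For a unitary $w\in N$ we have $\mu_{aw,a'w}=\mu_{a,a'}$, because $\hat f$ commutes with the right action of $N$. For $s\in\Gamma$, the measure $\mu_{au_s,a'u_s}$ is the push-forward of $\mu_{a,a'}$ under right translation by $s$. So the operator representing $\beta$ commutes with the right actions of $N$ and of all $u_s$, and therefore with the right action of $M$. In particular $\beta(c,1)=\beta(1,c^*)$ for $c\in M$.

If $c\in B'\cap eMe$, then $xbc=xcb$ and $x'bc^*=x'c^*b$ for $b\in B$. The last identity then reads
\[
\langle E_B(\Omega)(xc),x'\rangle=\langle E_B(\Omega)x,x'c^*\rangle .\qedhere
\]
\end{proof}

\subsection{Weak limits}

On the complement of $\Omega_\infty$ the quasi-cocycle has weak limits, and these give an observable.

\begin{prop}\label{p:elliptic}
If $B\not\prec N$ is amenable and bounded, then $B\vee(B'\cap eMe)$ is elliptic.
\end{prop}
\begin{proof}
Lemma~\ref{l:kill} gives $E_B(\{g\})=0$ for $g\in\Gamma$. So $E_B$ is carried by $\Omega_0=\beta\Gamma\setminus(\Gamma\cup\Omega_\infty)$. For $\omega\in\Omega_0$, let $\bar q(\omega)\in V$ be the weak limit of $q(h)$ as $h\to\omega$. It exists by reflexivity. Since $hq(s)\to0$ weakly as $h\to\infty$, the quasi-cocycle inequality gives
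\[
\|\bar q(\omega s)-\bar q(\omega)\|\le\delta,\qquad
\|\bar q(g\omega)-\alpha_g(\bar q(\omega))\|\le\delta
\]
for all $g,s\in\Gamma$.

Fix a dense sequence $(y_j)$ in $V$. Let $y(\omega)$ be its first term with
\[
\|\bar q(\omega s)-y_j\|\le\delta+1\qquad\text{for all }s\in\Gamma .
\]
Such a term exists by the first inequality. The map $y\colon\Omega_0\to V$ is Borel, since the norm is weakly lower semicontinuous. It satisfies
\[
y(\omega s)=y(\omega),\qquad\|y(g\omega)-\alpha_g(y(\omega))\|\le3\delta+2 .
\]
By~\eqref{eq:equiv}, the measure $E(D)=E_B(y^{-1}(D))$ is an observable with $r=3\delta+2$. It commutes with $\rho(B)$, and by Lemma~\ref{l:right} it commutes with $\rho(B'\cap eMe)$.
\end{proof}

\subsection{Exactness}

On $\Omega_\infty$ we use a version of the argument of Ozawa~\cite{Oz}. Recall from~\cite[Theorem~5.1.7]{BO} that $\Gamma$ is exact if and only if its left translation action on $\ell^\infty(\Gamma)$ is amenable. This means that there are finitely supported maps $\xi_n\colon\Gamma\to\ell^\infty(\Gamma)_+$ with $\sum_k\xi_n(k)^2=1$ such that, for each $g$, the functions
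\[
h_{n,g}=\sum_{k\in\Gamma}\xi_n(gk)\,\bigl(g\cdot\xi_n(k)\bigr)
\]
converge uniformly to $1$.

\begin{prop}\label{p:exact}
Let $\Gamma$ be exact. If an amenable subalgebra $B\subset eMe$ commutes with a subalgebra $Q\subset eMe$ that has no amenable direct summand, then $B$ is bounded.
\end{prop}
\begin{proof}
For $f\in\ell^\infty(\Gamma)$, let $\tilde f$ be the restriction to $\Omega_\infty$ of the continuous extension of $f^\sharp\circ q$ to $\beta\Gamma$. The distances $\|q(hs)-q(h)\|$ and $\|q(gh)-gq(h)\|$ are bounded independently of $h$. So~\eqref{eq:sharp} shows that $\tilde f$ is right-invariant, and that $f\mapsto\tilde f$ is equivariant for left translations. Put
\[
\Psi(f)=\int_{\Omega_\infty}\tilde f\,dE_B .
\]
This map is completely positive, and $\Psi(g\cdot f)=\lambda(u_g)\Psi(f)\lambda(u_g)^*$. Its values commute with $\lambda(N)$. They commute with $\rho(Q)$ by Lemma~\ref{l:right}, because $\tilde f$ is a uniform limit of right-invariant simple functions. In particular
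\[
\Psi(1)=E_B(\Omega_\infty)=\rho(z)
\]
for a positive element $z\in Q'\cap eMe$. We must show that $z=0$.

Let $K$ be the Hilbert space obtained from the algebraic tensor product $\ell^\infty(\Gamma)\odot H$ with the form
\[
\langle f\otimes\eta,f'\otimes\eta'\rangle=\langle\Psi(\overline{f'}f)\eta,\eta'\rangle .
\]
Acting on the second factor gives commuting normal representations of $N$ and $Q^{\op}$ on $K$. Since $N$ is amenable, hence semidiscrete, they define a representation of $N\otimes_{\min}Q^{\op}$. It is covariant for the unitaries $U_g(f\otimes\eta)=(g\cdot f)\otimes u_g\eta$.

Let $\Gamma$ act diagonally on $\ell^2(\Gamma)\otimes K$, and let $A=N\rtimes_r\Gamma\subset M$ be the reduced $C^*$-crossed product. By Fell's absorption principle we obtain a representation $\sigma$ of
\[
(N\otimes_{\min}Q^{\op})\rtimes_r\Gamma=A\otimes_{\min}Q^{\op}
\]
on $\ell^2(\Gamma)\otimes K$. The vectors $\zeta_n=\sum_k\delta_k\otimes(\xi_n(k)\otimes e)$ have squared norm $\tau(z)$. For $a\in N$ and $x\in Q$ they satisfy
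\[
\langle\sigma(u_ga\otimes x^{\op})\zeta_n,\zeta_n\rangle
=\langle\Psi(h_{n,g})(u_gax),e\rangle\longrightarrow\tau(u_gaxz).
\]
So $\theta(a\otimes x^{\op})=\tau(axz)$ defines a positive functional on $A\otimes_{\min}Q^{\op}$. Extend it to a positive functional $\theta$ on $A\otimes_{\min}\B(L^2(Q))$, with cyclic vector $\Xi$.

Let $u\in Q$ be unitary. By Kaplansky's theorem there are contractions $a_i\in A$ converging strongly to $u^*$. The contractions $X_i=a_i\otimes u^{\op}$ satisfy $\theta(X_i)\to\tau(z)=\theta(1)$. Hence $X_i\Xi\to\Xi$, and then also $(a_i^*a_i\otimes1)\Xi\to\Xi$. For $T\in\B(L^2(Q))$ it follows that
\[
\theta(1\otimes T)=\lim_i\theta\bigl(X_i^*(1\otimes T)X_i\bigr)
=\theta\bigl(1\otimes(u^{\op})^*Tu^{\op}\bigr).
\]
Thus $T\mapsto\theta(1\otimes T)$ is a $Q^{\op}$-central positive functional, and its restriction to $Q^{\op}$ is the normal trace $x^{\op}\mapsto\tau(xz)$. By Connes's theorem~\cite{Co}, the support of this trace is an amenable direct summand of $Q$. So the trace vanishes, and $z=0$.
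\end{proof}

\section{Commuting subalgebras}\label{s:commuting}

We now combine the criteria. Throughout this section $\Gamma$ is exact, and $P,Q\subset eMe$ are commuting subalgebras with $P\not\prec N$ and $Q\not\prec N$.

\begin{prop}\label{p:product}
If $S=P\vee Q$ has no amenable direct summand, then $S$ is elliptic and contains a bounded amenable subalgebra $B\not\prec N$.
\end{prop}
\begin{proof}
Let $z_P$ and $z_Q$ be the largest central projections of $P$ and $Q$ for which $Pz_P$ and $Qz_Q$ are amenable. They are central in $S$. Two commuting hyperfinite algebras generate a hyperfinite algebra, so $Sz_Pz_Q$ is amenable and hence $z_Pz_Q=0$. Put $z_0=e-z_P-z_Q$. We show that $S$ is elliptic in each of the three corners, ignoring those that vanish.

(1) \emph{The corner $z_P$.} Here $Pz_P$ is amenable, and $Qz_P$ has no amenable summand, being a quotient of $Q(e-z_Q)$. By Proposition~\ref{p:exact} the algebra $Pz_P$ is bounded. So $Sz_P$ is elliptic by Proposition~\ref{p:elliptic}.

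(2) \emph{The corner $z_Q$.} This is symmetric to the first case.

(3) \emph{The corner $z_0$.} Neither $Pz_0$ nor $Qz_0$ has an amenable summand. Choose Abelian subalgebras $B_P\subset Pz_0$ and $B_Q\subset Qz_0$ with $B_P\not\prec N$ and $B_Q\not\prec N$. Both are bounded by Proposition~\ref{p:exact}. Since $Qz_0$ commutes with $B_P$, it is elliptic by Proposition~\ref{p:elliptic}. Since it contains $B_Q$, the algebra generated by its normaliser is elliptic by Proposition~\ref{p:normaliser}. That algebra contains $Sz_0$.

The direct sum of the three observables shows that $S$ is elliptic. Finally, the amenable algebra $B=Pz_P\oplus Qz_Q\oplus B_P$ satisfies $B\not\prec N$. It commutes with $Qz_P\oplus Pz_Q\oplus Qz_0$, which has no amenable summand. So $B$ is bounded by Proposition~\ref{p:exact}.
\end{proof}

\begin{thm}\label{t:general}
The algebra $S=P\vee Q$ is not large. In particular it is neither co-amenable nor of finite index in $eMe$.
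\end{thm}
\begin{proof}
Let $Sz$ be the largest amenable direct summand of $S$. It is not large by Lemma~\ref{l:large}(3). If $z\ne e$, then $S(e-z)$ is elliptic by Proposition~\ref{p:product}, applied to $P(e-z)$ and $Q(e-z)$. So it is not large either, by Proposition~\ref{p:notlarge}. Parts (2) and (1) of Lemma~\ref{l:large} complete the proof.
\end{proof}

\section{Mixing representations and $\ell^p$-spaces}\label{s:examples}

It remains to verify Definition~\ref{d:tame} for the two kinds of coefficients.

\subsection{Mixing representations}

Recall that an orthogonal representation is mixing if its matrix coefficients vanish at infinity.

\begin{prop}\label{p:mix}
A separable mixing orthogonal representation $V$ that is weakly contained in the regular representation is tame.
\end{prop}
\begin{proof}
Fix $v\in V$ and $k>0$. The set $J=\{g\mid|\langle gv,v\rangle|>1/(2k^2)\}$ is finite. Suppose that $\|y\|\le k$ and that $\langle g_iy,v\rangle\ge1$ for distinct elements $g_1,\dots,g_n$. Then
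\[
n^2\le k^2\Bigl\|\sum_ig_i^{-1}v\Bigr\|^2\le k^2n\,|J|\,\|v\|^2+\frac{n^2}{2}.
\]
So $n\le2k^2|J|\,\|v\|^2$, which proves (T1).

The complexified representation extends to $C^*_r(\Gamma)$. By Arveson's theorem it extends further to a unital completely positive map $\Theta\colon\B(\ell^2(\Gamma))\to\B(V_\C)$. This map is $C^*_r(\Gamma)$-bimodular, so its restriction to $\ell^\infty(\Gamma)$ is equivariant. The states $m_y(f)=\langle\Theta(f)y,y\rangle$ satisfy (T2) with Lipschitz constant $2$.
\end{proof}

\subsection{The spaces $\ell^p(\Gamma)$}

Here both conditions are elementary.

\begin{prop}\label{p:lp}
For $1<p<\infty$ the module $\ell^p(\Gamma)$ is tame.
\end{prop}
\begin{proof}
Given $v$ and $k$, choose a finitely supported $v'$ with $\|v-v'\|\le1/(2k)$. If $\|y\|\le k$ and $v(gy)\ge1$, then $v'(gy)\ge1/2$. Young's inequality gives $\sum_g|v'(gy)|^p\le(k\|v'\|_1)^p$, and (T1) follows. For (T2), let $m_y$ be the probability measure $|y|^p$. By H\"older's inequality, $\|m_y-m_{y'}\|_1\le2p\,\|y-y'\|_p$ for unit vectors $y$ and $y'$.
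\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In case (MIX) we may replace the representation by the separable subrepresentation generated by $q(\Gamma)$. The module is then tame by Proposition~\ref{p:mix} or~\ref{p:lp}, and Theorem~\ref{t:general} applies with $N=\C$.
\end{proof}

The groups in Theorem~\ref{t:CKP} are covered, since exactness and condition (MIX) both pass from the quotient by a finite normal subgroup to the group itself.

\begin{cor}
Let $\Gamma$ be as in Theorem~\ref{t:main}. For every free ergodic probability measure preserving action of $\Gamma$ on a standard space $X$, the factor $L^\infty(X)\rtimes\Gamma$ is prime.
\end{cor}
\begin{proof}
A II$_1$ subfactor $P$ satisfies $P\not\prec L^\infty(X)$. So Theorem~\ref{t:general} applies with $N=L^\infty(X)$.
\end{proof}

\begin{cor}
Let $\Gamma$ be finitely generated, non-amenable and exact, with $H^1(\Gamma;\ell^p(\Gamma))\ne0$ for some $1<p<\infty$. If $\Lambda$ is a finitely generated group quasi-isometric to $\Gamma$, then $L(\Lambda)$ is not presentable by a product.
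\end{cor}
\begin{proof}
Amenability, exactness~\cite[Chapter~5]{BO} and $\ell^p$-cohomology~\cite[Chapter~8]{Gr} are quasi-isometry invariants. A cocycle into $\ell^p(\Lambda)$ that is not a coboundary is unbounded, because $\ell^p(\Lambda)$ is uniformly convex. So $\Lambda$ satisfies (LP).
\end{proof}

\section{Final remarks}\label{s:final}

\subsection{Subnormal subalgebras}

Proposition~\ref{p:normaliser} can be iterated. This gives a counterpart to the results on subnormal subgroups in~\cite{KL}.

\begin{thm}\label{t:subnormal}
Let $\Gamma$ be as in Theorem~\ref{t:main}, and let $M=N\rtimes\Gamma$ with $N$ amenable. Consider subalgebras
\[
S_0\subset S_1\subset\dots\subset S_k\subset eMe
\]
with $S_{i+1}\subset\Nor(S_i)''$ for all $i<k$. Suppose that $S_0$ has no amenable direct summand, and that it is generated by commuting subalgebras $P\not\prec N$ and $Q\not\prec N$. Then $S_k$ is neither co-amenable nor of finite index in $eMe$.
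\end{thm}
\begin{proof}
By Proposition~\ref{p:product}, the algebra $S_0$ is elliptic and contains a bounded amenable subalgebra $B\not\prec N$. Every $S_i$ contains $B$, so Proposition~\ref{p:normaliser} shows inductively that every $S_i$ is elliptic. Now apply Proposition~\ref{p:notlarge} and Lemma~\ref{l:large}(1).
\end{proof}

In particular, a II$_1$ subfactor of $L(\Gamma)$ that is joined to $L(\Gamma)$ by a finite chain of regular inclusions is either hyperfinite or prime.

\subsection{The hypotheses}

The conjecture in~\cite{CKP} is accompanied by the suggestion that mixing might be unnecessary. Without some replacement for it the statement fails.

\begin{ex}\label{ex:nonmixing}
Let $\Gamma=F_2\times S_\infty$, where $S_\infty$ is the group of finitary permutations of a countably infinite set. This group is exact and ICC, and $L(\Gamma)$ is not prime. The usual unbounded cocycle $F_2\to\ell^2(F_2)$ pulls back to $\Gamma$. Since $S_\infty$ is amenable, the representation $\ell^2(\Gamma/S_\infty)$ is weakly contained in the regular one.
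\end{ex}

Weak containment cannot simply be dropped either. The group $F_2\times F_2$ has the Haagerup property, and so it has a proper cocycle into a mixing representation.

We do not know whether Theorem~\ref{t:main} holds without exactness. For arbitrary $\Gamma$, the proof of Proposition~\ref{p:exact} still produces the equivariant completely positive map $\Psi\colon\ell^\infty(\Gamma)\to\rho(Q)'$. Exactness is needed only to deduce from $\Psi\ne0$ that $Q$ has an amenable direct summand.

\section*{Appendix: Summary of criteria}

Each row of the table gives a hypothesis on a non-amenable ICC group $\Gamma$ and the resulting statement about $L(\Gamma)$. The letters $P$ and $Q$ denote commuting diffuse subalgebras of a corner.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
hypothesis & conclusion & reference\\\hline
unbounded cocycle into $\ell^2(\Gamma)$ & prime & \cite{Pe}\\
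(MIX) with $q$ proper, $\Gamma$ exact & solid & \cite{Oz,CS}\\
(MIX), $\Gamma\in\mathbf{Quot}(\mathcal C_{rss})$ & $P\vee Q$ has infinite index & \cite{CKP}\\
(MIX), $\Gamma$ exact & $P\vee Q$ is not co-amenable & Theorem~\ref{t:main}\\
(LP), $\Gamma$ exact & $P\vee Q$ is not co-amenable & Theorem~\ref{t:main}\\
(MIX), $\Gamma$ not exact & not decided here & Section~\ref{s:final}\\
(MIX) without mixing & need not be prime & Example~\ref{ex:nonmixing}
\end{tabular}
\end{center}

\end{document}
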